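\documentclass[10pt]{article}

\usepackage{a4wide}
\usepackage{amssymb}
\usepackage{amsmath}


\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}

\def\R{\mathbb{R}}
\def\Sph{\mathbb{S}}
\def\CM{{\cal M}}
\def\CZ{{\cal Z}}
\def\CT{{\cal T}}
\def\CF{{\cal F}}
\def\ra{\rightarrow}
\def\Hom{{\rm Hom}}
\def\End{{\rm End}}
\def\Ext{{\rm Ext}}
\def\pd{{\rm pd}\,}
\def\id{{\rm id}\,}
\def\gldim{{\rm gldim}}
\def\rad{{\rm rad}\,}
\def\soc{{\rm soc}\,}
\newcommand{\eu}[2]{\langle #1, #2\rangle}

\begin{document}


\title{The Cartan determinant of Artin algebras of global dimension
three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
The Cartan Determinant Conjecture predicts that $\det C_A=1$ for
every Artin algebra $A$ of finite global dimension. Zacharia proved
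this for $\gldim (A)\leq 2$ in 1983. We prove that $\det C_A=1$ if
$\gldim (A)\leq 3$ and either the $g$-vector fan of $A$ is dense or
there is a faithful $A$-module $W$ such that
$$ \pd W\leq 2, \;\; \id W\leq 2, \;\; \Ext^2_A(W,W)=0.$$
This settles the conjecture for all {\em 2-Auslander algebras}. In
global dimension three, it also settles it for the algebras of
positive dominant dimension, the tame algebras and the
$\tau$-tilting finite algebras. The sign of the determinant is found
as the degree of a {\em non-linear} map of spheres which is built
from torsion classes. The conjecture for an arbitrary algebra of
global dimension three remains open.

$${\bf Contents}$$
\begin{enumerate}
\item Introduction.
\item Preliminaries on the Euler form.
\item A positivity criterion for the Cartan determinant.
\item Faithful modules and 2-Auslander algebras.
\item Tame and $\tau$-tilting finite algebras.
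\item Two numerical conditions.
\end{enumerate}
\end{abstract}


\section{Introduction}

In what follows, an algebra is a nonzero Artin algebra over a
commutative Artinian ring $K$; modules are finitely generated left
modules; $D$ is the standard duality; $\pd M$ and $\id M$ are the
projective and the injective dimension of a module $M$. For an
algebra $A$, the modules $S_1, \ldots , S_n$ represent the
isomorphism classes of simple $A$-modules; $P_i$ is the projective
cover and $I_i$ is the injective envelope of $S_i$.

\medskip

{\it Definition}. The {\em Cartan matrix} of $A$ is the $n\times n$
matrix $C_A=(c_{ij})$ where $c_{ij}$ is the multiplicity of $S_i$ in
a composition series of $P_j$.

\medskip

If $\gldim (A)<\infty$ then the projective resolutions of the simple
modules give an inverse of $C_A$ over the integers, and so $\det
C_A=\pm 1$. This goes back to Eilenberg \cite{Eil}.

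\medskip

{\bf The Cartan Determinant Conjecture}, \cite{Zac}, \cite{ARS}.
{\em If $\gldim (A)<\infty$ then $\det C_A=1$.}

\medskip

The conjecture was proved for algebras of global dimension at most
two by Zacharia \cite{Zac}; for positively graded algebras by Wilson
\cite{Wil} (see Saor\'{\i}n \cite{Sao} for more general gradings);
for left serial rings by Burgess, Fuller, Voss and
Zimmermann-Huisgen \cite{BFVZ}; for Cartan filtered rings, which
include the rings with radical cube zero, by Fuller and
Zimmermann-Huisgen \cite{FZ}; and for quasi-hereditary rings by
Burgess and Fuller \cite{BF}. The representation-finite case was
settled recently by Enomoto \cite{Eno} over algebraically closed
fields and by Chen and Guo \cite{CG} in general. Reductions to
smaller algebras are given in \cite{HQ} and \cite{IP}, and geometric
analogues are studied in \cite{LSZ}.

There are two main methods in these papers on Artin algebras. One is
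to remove simple modules and to use induction. The other is to join
$C_A$ to the identity matrix with the help of a grading or a
filtration. Zacharia's proof is of the first kind: an algebra of
global dimension two has a simple module of projective dimension at
most one. In global dimension three, such a module need not exist.

\medskip

{\it Example}. Take the quiver with arrows $a,c:1\ra 2$ and $b:2\ra
1$, and let the paths `$a$ followed by $b$' and `$b$ followed by
$c$' be zero. Then $\rad P_1\simeq S_2\oplus P_2$ and $\rad
P_2\simeq P_1/P_2$. Therefore, $\pd S_2=2$ and $\pd S_1=3$.

\medskip

We give a third method, which works in global dimension three. The
main results are the following.

\begin{itemize}
\item (Theorem \ref{faith}) {\em Let $\gldim (A)\leq 3$. Suppose
that there is a faithful $A$-module $W$ such that $\pd W\leq 2$,
$\id W\leq 2$ and $\Ext^2_A(W,W)=0$. Then $\det C_A=1$.}
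\item (Theorem \ref{gtame}) {\em Let $\gldim (A)\leq 3$. If the
algebra $A$ is $g$-tame then $\det C_A=1$.}
\end{itemize}

Both theorems hold over an arbitrary base ring $K$. The algebra $A$
is not assumed to be graded, and the division rings $\End_A(S_i)$
are arbitrary. The case $W=A$ of the first theorem is Zacharia's
theorem. Other choices of $W$ give new cases of the conjecture.
Recall that $A$ is a {\em 2-Auslander algebra} if its global
dimension is at most three and its dominant dimension is at least
three. These are the endomorphism algebras of 2-cluster tilting
modules, \cite{Iya}.

\begin{itemize}
\item (Corollary \ref{qf3}) {\em The Cartan Determinant Conjecture
holds for all 2-Auslander algebras. More generally, it holds if
$\gldim (A)\leq 3$ and the injective envelope of the module $A$ has
projective dimension at most two.}
\item (Corollary \ref{endo}) {\em Let $G$ be a generator-cogenerator
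over an arbitrary algebra $\Lambda$. If the algebra $\End_\Lambda
(G)^{op}$ has global dimension at most three then its Cartan
determinant is $1$.}
\item (Corollary \ref{tame}) {\em The conjecture holds for tame
algebras and for $\tau$-tilting finite algebras of global dimension
at most three.}
\end{itemize}

The closest earlier results on endomorphism algebras are
\cite[Proposition 2.4]{Wil} and \cite[Theorem B]{Eno}. In both, the
algebra $\Lambda$ is representation-finite.

Here is an outline of the proof. Let $E$ be the matrix of the Euler
form $\eu{\cdot}{\cdot}$ in the basis of simple modules. The number
$\det C_A$ is the degree of the self-map of the unit sphere in
$\R^n$ which is induced by $x\mapsto E^tx$. This degree is $1$ as
soon as there is a continuous vector field $f$ on the sphere such
that
$$ \eu{x}{f(x)}>0 \;\; {\rm and}\;\; f(x) \;
\mbox{is not a negative multiple of}\; x.$$
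The field $f$ is patched together from constant fields. These are
the classes of modules of projective dimension at most two that lie
in the torsion class of the weight $\eu{x}{\cdot}$, and the negative
of the class of a projective generator. The second condition on $f$
is checked by pairing with a torsion-free module. This is where
$\Ext^2$ has to vanish. The patching can fail only on a certain
convex cone $B$, and only where the Euler form is negative:

\begin{itemize}
\item (Theorem \ref{crit}) (A Positivity Criterion) {\em If
$\eu{x}{x}\geq 0$ for all $x\in B$ then $\det C_A=1$.}
\end{itemize}

We do {\em not} prove the conjecture for every algebra of global
dimension three. Corollary \ref{counter} describes what a
counterexample of global dimension three would have to possess.

Section \ref{PREL} fixes the notation and contains three standard
lemmas. The Positivity Criterion is proved in Section \ref{CRIT}. In
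Section \ref{FAITH}, the cone $B$ is shown to be zero when a module
$W$ as above exists, and an application to self-injective algebras
is given (Corollary \ref{square}). In Section \ref{TAME}, the Euler
form of a $g$-tame algebra is shown to be non-negative on $B$.
Section \ref{NUM} treats the algebras with symmetric Euler form and
the algebras with two simple modules.


\section{Preliminaries on the Euler form}\label{PREL}

In this section, $A$ is an algebra of finite global dimension. The
results below are known, and short proofs are included for
completeness.

Let $V:=K_0({\rm mod}\, A)\otimes_{\mathbb{Z}}\R$. We identify $V$
with the space $\R^n$ of columns by means of the basis $[S_1],
\ldots , [S_n]$. The class $[M]$ of each module $M$ belongs to the
closed cone
$$V_+:=\{ y\in V\, | \, y_1\geq 0, \ldots , y_n\geq 0\} .$$
Let $\| \cdot \|$ be the Euclidean norm on $V$ and $\Sph :=\{ x\in
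V\, | \, \| x\| =1\}$.

\medskip

{\bf The Euler form}. Let $\ell$ denote the length of a $K$-module.
The {\em Euler form} is the bilinear form on $V$ given by the rule
$$ \eu{[M]}{[N]}:=\sum_{m\geq 0}(-1)^m\ell (\Ext^m_A(M,N)).$$
We drop the square brackets inside the form. Put $d_i:=\ell
(\End_A(S_i))>0$. For all $y\in V$,
\begin{equation}\label{PI}
\eu{P_i}{y}=d_iy_i=\eu{y}{I_i}, \;\; i=1, \ldots , n.
\end{equation}
Let $E:=(\eu{S_i}{S_j})$, so that $\eu{x}{y}=x^tEy$, and let
$$p:=[P_1]+\cdots +[P_n].$$

\begin{lemma}\label{euler}
\begin{enumerate}
\item $\det E\neq 0$, and $\det C_A=1$ iff $\det E>0$.
\item If $0\neq x\in V$ and $\eu{x}{P_i}\leq 0$ for all $i$ then
$\eu{x}{p}<0$.
\end{enumerate}
\end{lemma}

{\it Proof}. 1. The columns of $C_A$ are the vectors $[P_i]$. By
(\ref{PI}), $C_A^tE={\rm diag}(d_1, \ldots , d_n)$. It remains to
recall that $\det C_A=\pm 1$.

2. The vectors $[P_i]$ are a basis of $V$, and the Euler form is
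non-degenerate by statement 1. So, at least one of the numbers
$\eu{x}{P_i}$ is nonzero. $\Box$

\medskip

{\bf The classes $\CT_x$ and $\CF_x$}. For $x\in V$, let $\CT_x$ be
the class of the modules $M$ such that $\eu{x}{M''}>0$ for all
nonzero factor modules $M''$ of $M$. Let $\CF_x$ be the class of the
modules $Z$ such that $\eu{x}{Z'}<0$ for all nonzero submodules $Z'$
of $Z$. These are the numerical torsion class and torsion-free class
of Baumann, Kamnitzer and Tingley \cite{BKT} for the weight
$\eu{x}{\cdot}$, see also King \cite{King}.

\begin{lemma}\label{tors}
Let $x\in V$, and let $M$ and $Z$ be $A$-modules.
\begin{enumerate}
\item If $M\in \CT_x$ and $Z\in \CF_x$ then $\Hom_A(M,Z)=0$.
\item If $\eu{x}{M}>0$ then a nonzero submodule of $M$ belongs to
$\CT_x$.
\item If $\eu{x}{Z}<0$ then a nonzero factor module of $Z$ belongs
to $\CF_x$.
\item The set $U_M:=\{ y\in \Sph \, | \, M\in \CT_y\}$ is open in
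$\Sph$.
\end{enumerate}
\end{lemma}

{\it Proof}. 1. The image $N$ of a nonzero map would satisfy both
$\eu{x}{N}>0$ and $\eu{x}{N}<0$.

2. Let $M'$ be minimal among the submodules of $M$ with
$\eu{x}{M'}>0$. For each proper submodule $N$ of $M'$, we have
$\eu{x}{N}\leq 0$, and so $\eu{x}{M'/N}>0$.

3. This is dual to statement 2.

4. The nonzero factor modules of $M$ have only finitely many classes
in $V$. Hence, $U_M$ is given by finitely many strict linear
inequalities. $\Box$

\medskip

{\bf The determinant as a degree}. The next lemma is a form of the
Poincar\'e--Bohl theorem.

\begin{lemma}\label{degree}
Suppose that there is a continuous map $f:\Sph \ra V$ such that, for
all $x\in \Sph$,
\begin{enumerate}
\item[(a)] $\eu{x}{f(x)}>0$, and
\item[(b)] $f(x)\neq -\mu x$ for all real numbers $\mu >0$.
\end{enumerate}
Then $\det C_A=1$.
\end{lemma}

{\it Proof}. By (a), the Euclidean scalar product of the vectors
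$E^tx$ and $f(x)$ is positive. So, the segment that joins them does
not contain $0$. In particular, $f(x)\neq 0$. By (b), the segment
that joins $f(x)$ and $x$ does not contain $0$ either. Therefore,
the maps $x\mapsto E^tx$ and $x\mapsto x$ from $\Sph$ to
$V\backslash \{ 0\}$ are homotopic. If $n=1$ this means that $E>0$.
If $n>1$ then the self-map $x\mapsto E^tx/\| E^tx\|$ of $\Sph$ has
degree $1$, and this degree is the sign of $\det E$. Now, apply
Lemma \ref{euler}.(1). $\Box$


\section{A positivity criterion for the Cartan
determinant}\label{CRIT}

In this section, $\gldim (A)\leq 3$. We prove the criterion (Theorem
\ref{crit}) on which the rest of the paper is based, and we
construct the pairs of classes of modules to which it will be
applied (Proposition \ref{pairs}).

\medskip

{\it Definition}. A pair $(\CM , \CZ )$ of classes of $A$-modules is
called {\em admissible} if

(i) $\CM$ contains $P_1, \ldots , P_n$ and is closed under taking
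submodules;

(ii) $\CZ$ contains $I_1, \ldots , I_n$ and is closed under taking
factor modules;

(iii) $\Ext^2_A(M,Z)=0$ for all $M\in \CM$ and $Z\in \CZ$.

\noindent The {\em separating cone} of the pair is
$$ B(\CM , \CZ ):=\{ x\in V\, | \, \eu{x}{M}\leq 0\leq \eu{x}{Z}
\;\; \mbox{for all}\;\; M\in \CM , \; Z\in \CZ \} .$$

Since $\gldim (A)\leq 3$, the condition (iii) implies that
\begin{equation}\label{ineq}
\eu{M}{Z}\leq \ell (\Hom_A(M,Z))\;\; \mbox{for all}\;\; M\in \CM ,
\; Z\in \CZ .
\end{equation}

\begin{theorem}\label{crit}
{\rm (A Positivity Criterion)} Let $\gldim (A)\leq 3$ and let $(\CM
, \CZ )$ be an admissible pair. If $\eu{x}{x}\geq 0$ for all $x\in
B(\CM , \CZ )$ then $\det C_A=1$.
\end{theorem}

{\it Proof}. We construct a map $f$ as in Lemma \ref{degree}. Put
$B:=B(\CM , \CZ )$ and
$$ F:=\{ x\in \Sph \, | \, \eu{x}{Z}\geq 0\;\; \mbox{for all}\;\;
Z\in \CZ \} .$$
The set $F$ is closed. Since $I_1, \ldots , I_n\in \CZ$, it follows
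from (\ref{PI}) that $F\subseteq V_+$. Let
$$ \Delta :=\{ x\in F\, | \, p-\lambda x\in V_+\;\; {\rm and}\;\;
\eu{x}{p-\lambda x}\geq 0\;\; \mbox{for some real}\;\; \lambda \geq
0\} .$$

{\it Step 1: the set $\Delta$ is closed and $\Delta \cap
B=\emptyset$}. Let $x$ and $\lambda$ be as in the definition of
$\Delta$. Then $0\leq \lambda x_i\leq p_i$ for all $i$, and so
$\lambda \leq \| p\|$. Hence, the set of all such pairs $(x,\lambda
)$ is a closed subset of the compact set $F\times [0,\| p\| ]$. Its
projection $\Delta$ is compact.

Suppose that $x\in \Delta \cap B$. By Lemma \ref{euler}.(2),
$\eu{x}{p}<0$. Then
$$\lambda \eu{x}{x}\leq \eu{x}{p}<0$$
for some $\lambda \geq 0$. This is impossible since $\eu{x}{x}\geq
0$.

{\it Step 2: an open cover of $\Sph$}. Consider the open set
$$U_0:=\{ x\in \Sph \backslash \Delta \, | \, \eu{x}{p}<0\} $$
and the open sets $U_M$ of Lemma \ref{tors}.(4), where $0\neq M\in
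\CM$. Let $x\in \Sph$ belong to none of the sets $U_M$. The class
$\CM$ is closed under taking submodules, so Lemma \ref{tors}.(2)
shows that $\eu{x}{M}\leq 0$ for all $M\in \CM$. By Lemma
\ref{euler}.(2), $\eu{x}{p}<0$. If $x$ were in $\Delta$ then it
would be in $F$, hence in $B$, contrary to Step 1. Therefore, $x\in
U_0$, and our open sets cover $\Sph$.

{\it Step 3: the map $f$}. By compactness, $\Sph =U_0\cup
U_{M_1}\cup \cdots \cup U_{M_s}$ for some nonzero modules $M_1,
\ldots , M_s\in \CM$. Choose continuous functions $\rho_0, \rho_1,
\ldots , \rho_s:\Sph \ra [0,1]$ with sum $1$ such that $\rho_0$
vanishes outside $U_0$ and $\rho_j$ vanishes outside $U_{M_j}$ for
$j\geq 1$. Define
\begin{equation}\label{field}
m(x):=\sum_{j=1}^s\rho_j(x)[M_j]\in V_+, \;\;\;
f(x):=m(x)-\rho_0(x)p.
\end{equation}
If $j\geq 1$ and $\rho_j(x)>0$ then $0\neq M_j\in \CT_x$, and so
$\eu{x}{M_j}>0$. If $\rho_0(x)>0$ then $\eu{x}{-p}>0$. Hence,
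\begin{equation}\label{posit}
\eu{x}{m(x)}\geq 0\;\; {\rm and}\;\; \eu{x}{f(x)}>0\;\; \mbox{for
all}\;\; x\in \Sph .
\end{equation}
This gives the condition (a) of Lemma \ref{degree}.

{\it Step 4: the condition (b)}. Suppose that $f(x)=-\mu x$ for some
$x\in \Sph$ and $\mu >0$.

{\em Case (i)}: $x\not\in F$. The class $\CZ$ is closed under taking
factor modules, so Lemma \ref{tors}.(3) gives a nonzero module $Z\in
\CZ \cap \CF_x$. If $j\geq 1$ and $\rho_j(x)>0$ then
$\Hom_A(M_j,Z)=0$ by Lemma \ref{tors}.(1), and so $\eu{M_j}{Z}\leq
0$ by (\ref{ineq}). By (\ref{PI}), $\eu{p}{Z}>0$. Now, (\ref{field})
shows that $\eu{f(x)}{Z}\leq 0$. On the other hand,
$$\eu{f(x)}{Z}=-\mu \eu{x}{Z}>0,$$
a contradiction.

{\em Case (ii)}: $x\in F$. Then $x$ is a nonzero vector of $V_+$,
and so is $\rho_0(x)p=m(x)+\mu x$. Hence, $\rho_0(x)>0$, and so
$x\in U_0$. Put $\lambda :=\mu /\rho_0(x)$. Then
$$p-\lambda x=\rho_0(x)^{-1}m(x)\in V_+,$$
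and $\eu{x}{p-\lambda x}\geq 0$ by (\ref{posit}). Therefore, $x\in
\Delta$. This contradicts the equality $U_0\cap \Delta =\emptyset$.

By Lemma \ref{degree}, $\det C_A=1$. $\Box$

\medskip

{\it Remark}. The conditions (i)--(iii) by themselves force $\gldim
(A)\leq 3$ since $\Ext^4_A(S_i,S_j)\simeq \Ext^2_A(\rad P_i,
I_j/\soc I_j)$. So, there are no admissible pairs in higher global
dimension.

\medskip

{\bf The pairs $(\CM_W, \CZ_W)$}. For an $A$-module $W$, let
$$ \CM_W:=\{ M\, | \, \pd M\leq 2, \; \Ext^2_A(M,W)=0\} ,$$
and let $\CZ_W$ be the class of all the factor modules of the
modules $W^r\oplus I$ where $r\geq 0$ and $I$ is injective. In
particular, $\CM_0$ consists of the modules of projective dimension
at most two, and $\CZ_0$ consists of the factor modules of injective
modules.

\begin{proposition}\label{pairs}
If $\gldim (A)\leq 3$ and $\id W\leq 2$ then the pair $(\CM_W,
\CZ_W)$ is admissible.
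\end{proposition}

{\it Proof}. The condition (ii) holds by definition, and the
projective modules belong to $\CM_W$. Let $M'$ be a submodule of
$M\in \CM_W$. For each module $N$, there are exact sequences
\begin{eqnarray*}
&&\Ext^3_A(M,N)\ra \Ext^3_A(M',N)\ra \Ext^4_A(M/M',N),\\
&&\Ext^2_A(M,W)\ra \Ext^2_A(M',W)\ra \Ext^3_A(M/M',W).
\end{eqnarray*}
All four outer terms are zero. Hence, $M'\in \CM_W$, and (i) holds.

Let $M\in \CM_W$ and $Z\in \CZ_W$. Fix an exact sequence $0\ra N\ra
W^r\oplus I\ra Z\ra 0$ with $I$ injective. In the exact sequence
$$\Ext^2_A(M,W^r\oplus I)\ra \Ext^2_A(M,Z)\ra \Ext^3_A(M,N),$$
both outer terms are zero. This proves (iii). $\Box$

\begin{corollary}\label{counter}
Suppose that $\gldim (A)\leq 3$ and $\det C_A=-1$. Then there is a
vector $x\in V_+$ with $\eu{x}{x}<0$ such that $\eu{x}{M}\leq 0$
whenever $\pd M\leq 2$, and $\eu{x}{Z}\geq 0$ whenever $Z$ is a
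factor module of an injective module.
\end{corollary}

{\it Proof}. Apply Theorem \ref{crit} to the pair $(\CM_0, \CZ_0)$.
The inclusion $x\in V_+$ follows from (\ref{PI}). $\Box$


\section{Faithful modules and 2-Auslander algebras}\label{FAITH}

In this section, we prove the first main theorem and apply it to
endomorphism algebras. Recall that a module $W$ over an Artin
algebra $A$ is faithful iff the module $A$ embeds in $W^r$ for some
$r\geq 1$.

\begin{theorem}\label{faith}
Let $\gldim (A)\leq 3$. Suppose that there is a faithful $A$-module
$W$ such that
$$\pd W\leq 2, \;\; \id W\leq 2\;\; {\rm and}\;\; \Ext^2_A(W,W)=0.$$
Then $\det C_A=1$.
\end{theorem}

{\it Proof}. By Proposition \ref{pairs} and Theorem \ref{crit}, it
suffices to show that $B(\CM_W, \CZ_W)=\{ 0\}$. Since $W$ is
faithful, for each $i$ there is an exact sequence
$$0\ra P_i\ra W^r\ra N_i\ra 0.$$
The module $P_i$ is projective, and so $\Ext^m_A(N_i, -)\simeq
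\Ext^m_A(W^r,-)$ for all $m\geq 2$. Therefore, $\pd N_i\leq 2$ and
$\Ext^2_A(N_i,W)=0$. We see that both $W$ and $N_i$ belong to
$\CM_W\cap \CZ_W$.

Let $x\in B(\CM_W, \CZ_W)$. Then $\eu{x}{W}=\eu{x}{N_i}=0$, and so
$$\eu{x}{P_i}=r\eu{x}{W}-\eu{x}{N_i}=0, \;\; i=1, \ldots , n.$$
By Lemma \ref{euler}.(2), $x=0$. $\Box$

\medskip

Let $0\ra A\ra I^0\ra I^1\ra \cdots$ be the minimal injective
resolution of the module $A$. The {\em dominant dimension} of $A$ is
at least $d$ if the modules $I^0, \ldots , I^{d-1}$ are projective.
An algebra of finite global dimension is {\em Auslander regular} if
$\pd I^j\leq j$ for all $j\geq 0$.

\begin{corollary}\label{qf3}
In each of the following cases, $\det C_A=1$.
\begin{enumerate}
\item {\rm (\cite{Zac})} $\gldim (A)\leq 2$.
\item $\gldim (A)\leq 3$ and $\pd I^0\leq 2$.
\item $\gldim (A)\leq 3$ and the projective cover of the module
$D(A_A)$ has injective dimension at most two.
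\item $\gldim (A)\leq 3$ and $A$ has positive dominant dimension.
\item $A$ is a 2-Auslander algebra, or an Auslander regular algebra
of global dimension at most three.
\end{enumerate}
\end{corollary}

{\it Proof}. In cases 1, 2 and 3, apply Theorem \ref{faith} to $A$,
to $I^0$ and to the projective cover of $D(A_A)$ respectively. Each
of these modules is faithful and is either projective or injective.
In cases 4 and 5, the module $I^0$ is projective, so these are
special cases of case 2. $\Box$

\medskip

{\bf Endomorphism algebras}. A module $G$ over an algebra $\Lambda$
is a {\em generator} (resp. a {\em cogenerator}) if every
indecomposable projective (resp. injective) $\Lambda$-module is a
direct summand of $G$. In the next corollary, there is no
restriction on the representation type or on the global dimension of
$\Lambda$.

\begin{corollary}\label{endo}
Let $G$ be a generator over an algebra $\Lambda$ and
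$A:=\End_\Lambda (G)^{op}$. Suppose that $\gldim (A)\leq 3$ and that
$G$ has a direct summand $T$ such that $\id T\leq 2$,
$\Ext^1_\Lambda (G,T)=\Ext^2_\Lambda (G,T)=0$, and $G$ embeds in
$T^r$ for some $r$. Then $\det C_A=1$. In particular, $\det C_A=1$
if $G$ is a generator-cogenerator and $\gldim (A)\leq 3$.
\end{corollary}

{\it Proof}. The $A$-module $W:=\Hom_\Lambda (G,T)$ is projective.
It is faithful since the module $A=\Hom_\Lambda (G,G)$ embeds in
$W^r$. Since $G$ is a generator, it is projective as a right
$A$-module. So, for each injective $\Lambda$-module $J$, the functor
$$\Hom_A(-,\Hom_\Lambda (G,J))\simeq \Hom_\Lambda (G\otimes_A-,J)$$
is exact, i.e. the $A$-module $\Hom_\Lambda (G,J)$ is injective. Let
$0\ra T\ra J^0\ra J^1\ra J^2\ra 0$ be an injective resolution. It
stays exact under $\Hom_\Lambda (G,-)$ by the assumption on the
groups $\Ext$. Hence, $\id W\leq 2$, and Theorem \ref{faith}
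applies. If $G$ is also a cogenerator then we can take for $T$ the
direct sum of the indecomposable injective $\Lambda$-modules. $\Box$

\medskip

The sign of $\det C_A$ also carries information about the algebra
$\Lambda$. The stable module category of a self-injective algebra
over a field is {\em 2-Calabi--Yau} if $\Omega^{-2}$ is its Serre
functor.

\begin{corollary}\label{square}
Let $\Lambda$ be a self-injective algebra over an algebraically
closed field $K$. Suppose that its stable module category is
2-Calabi--Yau and that $\Lambda$ has a 2-cluster tilting module.
Then $\det C_\Lambda$ is the square of an integer.
\end{corollary}

{\it Proof}. Let $G=G_1\oplus \cdots \oplus G_n$ be a 2-cluster
tilting module where the $G_i$ are indecomposable and pairwise
non-isomorphic. It is a generator, and $A:=\End_\Lambda (G)^{op}$ is
a 2-Auslander algebra, \cite{Iya}. By Corollary \ref{qf3}, $\det
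C_A=1$. Here, $c_{ij}=\dim_K\Hom_\Lambda (G_i,G_j)$ and
$E=(C_A^t)^{-1}$. Let $\Sigma$ be the set of the indices $i$ such
that $G_i$ is not projective. The matrix $C_\Lambda$ is the
principal submatrix of $C_A$ on the complement of $\Sigma$. By
Jacobi's formula for complementary minors,
$$\det C_\Lambda =\det C_A\cdot \det (\eu{S_i}{S_j})_{i,j\in
\Sigma}=\det (\eu{S_i}{S_j})_{i,j\in \Sigma}.$$
By the relative 3-Calabi--Yau property of Keller and Reiten
\cite{KR}, $\Ext^m_A(S_i,S_j)\simeq D\Ext^{3-m}_A(S_j,S_i)$ for all
$i,j\in \Sigma$ and all $m$. So, the last matrix is skew-symmetric
with integer entries, and its determinant is a square. $\Box$


\section{Tame and $\tau$-tilting finite algebras}\label{TAME}

In this section, the separating cone need not be zero. We show that
the Euler form is non-negative on it when the rigid two-term
complexes are plentiful.

A {\em two-term complex} is a complex $U=(U^{-1}\stackrel{d}{\ra}
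U^0)$ of projective $A$-modules. Its class is
$[U]:=[U^0]-[U^{-1}]$. It is {\em presilting} if every morphism
$U\ra U[1]$ is homotopic to zero, see \cite{AIR}. If $\gldim
(A)<\infty$ then the real Grothendieck group of the projective
modules coincides with $V$, and the coordinates of $[U]$ in the
basis $[P_1], \ldots , [P_n]$ form the {\em $g$-vector} of $U$.

\medskip

{\it Definition}, \cite{AY}, \cite{PY}. For a two-term presilting
complex $U$, consider the cone spanned by the classes of its
indecomposable summands. The algebra $A$ is called {\em $g$-tame} if
the union of all these cones is dense.

\medskip

A direct sum of summands of a presilting complex, with arbitrary
multiplicities, is presilting. So, for a $g$-tame algebra of finite
global dimension, the vectors $\lambda [U]$, where $\lambda >0$ and
$U$ is a two-term presilting complex, are dense in $V$.

The formula (\ref{ARform}) in the proof of the next lemma is due to
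Auslander and Reiten \cite{AR}, and the equality $\Hom_A(H,T)=0$
there is the $\tau$-rigidity of the module $H$, \cite{AIR}.

\begin{lemma}\label{rigid}
Let $\gldim (A)<\infty$ and let $U$ be a two-term presilting complex
such that $\eu{U}{Z}\geq 0$ for all factor modules $Z$ of injective
modules. Then $\eu{U}{U}\geq 0$.
\end{lemma}

{\it Proof}. Let $\nu :=D\Hom_A(-,A)$ be the Nakayama functor. Put
$H:={\rm coker} (d)$ and $T:=\ker (\nu d)$. For a module $Z$,
consider the map
$$ d_Z^*:\Hom_A(U^0,Z)\ra \Hom_A(U^{-1},Z), \;\; h\mapsto hd.$$
Its kernel is $\Hom_A(H,Z)$. The natural isomorphism
$D\Hom_A(P,Z)\simeq \Hom_A(Z,\nu P)$, where $P$ is projective, gives
\begin{equation}\label{cok}
D({\rm coker}(d_Z^*))\simeq \Hom_A(Z,T).
\end{equation}
Therefore,
\begin{equation}\label{ARform}
\eu{U}{Z}=\ell (\Hom_A(H,Z))-\ell (\Hom_A(Z,T)).
\end{equation}

Each map $U^{-1}\ra H$ lifts to a map $U^{-1}\ra U^0$. Since $U$ is
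presilting, the lift is equal to $ad+db$ for some $a\in \End_A(U^0)$
and $b\in \End_A(U^{-1})$. The summand $db$ becomes zero in $H$.
Hence, the map $d_H^*$ is surjective, and $\Hom_A(H,T)=0$ by
(\ref{cok}).

Suppose that $\ker (d)\neq 0$. For an injective module $I$, the
cokernel of $d_I^*$ is $\Hom_A(\ker (d), I)$. This is nonzero for a
suitable $I$. By (\ref{cok}), there is a nonzero map $I\ra T$. Let
$Z\subseteq T$ be its image. Then $\Hom_A(H,Z)=0$ and
$\Hom_A(Z,T)\neq 0$. By (\ref{ARform}), $\eu{U}{Z}<0$, contrary to
the assumption.

So, $\ker (d)=0$ and $[U]=[H]$. By (\ref{ARform}),
$\eu{U}{U}=\eu{U}{H}=\ell (\End_A(H))\geq 0$. $\Box$

\begin{theorem}\label{gtame}
Let $A$ be a $g$-tame algebra with $\gldim (A)\leq 3$. Then $\det
C_A=1$.
\end{theorem}

{\it Proof}. Let $x\in B(\CM_0, \CZ_0)$. Consider the set
$$O:=\{ x+a_1[P_1]+\cdots +a_n[P_n]\, | \, a_1>0, \ldots , a_n>0\}
.$$
It is open in $V$, and $x$ belongs to its closure. By (\ref{PI}),
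$\eu{y}{Z}\geq \eu{x}{Z}\geq 0$ for all $y\in O$ and $Z\in \CZ_0$.
By Lemma \ref{rigid}, $\eu{y}{y}\geq 0$ for all the vectors $y\in O$
of the form $\lambda [U]$ where $\lambda >0$ and $U$ is a two-term
presilting complex. These vectors are dense in $O$. By continuity,
$\eu{x}{x}\geq 0$. Now, the result follows from Proposition
\ref{pairs} and Theorem \ref{crit}. $\Box$

\begin{corollary}\label{tame}
Let $A$ be a finite dimensional algebra over a field $K$ with
$\gldim (A)\leq 3$. Then $\det C_A=1$ in each of the following
cases.
\begin{enumerate}
\item The field $K$ is algebraically closed and $A$ is tame.
\item The algebra $A$ is $\tau$-tilting finite.
\end{enumerate}
\end{corollary}

{\it Proof}. The assumptions and the Cartan matrix are Morita
invariant, so we may assume that $A$ is basic. A tame basic algebra
over an algebraically closed field is $g$-tame, by a theorem of
Plamondon and Yurikusa \cite[Theorem 1.1]{PY}. For a $\tau$-tilting
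finite algebra, the cones of the two-term presilting complexes cover
the whole space, by a theorem of Demonet, Iyama and Jasso
\cite{DIJ}. In both cases, Theorem \ref{gtame} applies. $\Box$


\section{Two numerical conditions}\label{NUM}

In this section, the Positivity Criterion is applied under
assumptions that can be read off from the Euler form.

\begin{corollary}\label{symm}
Let $\gldim (A)\leq 3$. Suppose that
$$a_1[P_1]+\cdots +a_n[P_n]=b_1[I_1]+\cdots +b_n[I_n]$$
for some real numbers $a_i>0$ and $b_i\geq 0$. Then $\det C_A=1$. In
particular, $\det C_A=1$ if the Euler form is symmetric.
\end{corollary}

{\it Proof}. Let $x\in B(\CM_0, \CZ_0)$. Then
$$\sum_{i=1}^na_i\eu{x}{P_i}=\sum_{i=1}^nb_i\eu{x}{I_i}\geq 0,$$
and all the summands on the left are non-positive. Hence,
$\eu{x}{P_i}=0$ for all $i$, and $x=0$ by Lemma \ref{euler}.(2). So,
Theorem \ref{crit} applies. If the Euler form is symmetric then
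$[P_i]=[I_i]$ for all $i$, by (\ref{PI}) and non-degeneracy. $\Box$

\begin{corollary}\label{two}
If $\gldim (A)\leq 3$ and $n=2$ then $\det C_A=1$.
\end{corollary}

{\it Proof}. Suppose that $\det C_A=-1$. Then
$c_{12}c_{21}=c_{11}c_{22}+1>0$ and
$$C_A^{-1}=\begin{pmatrix} -c_{22}&c_{12}\\ c_{21}&-c_{11}
\end{pmatrix}.$$
Since $E=(C_A^t)^{-1}{\rm diag}(d_1,d_2)$, both $\eu{S_1}{S_2}$ and
$\eu{S_2}{S_1}$ are positive. Let $S$ be a simple submodule of $P_1$
and $S'$ be a simple factor module of $I_1$. Then $S\in \CM_0$ and
$S'\in \CZ_0$. If $S\not\simeq S'$ then $\eu{S}{S'}\leq 0$ by
(\ref{ineq}), a contradiction. So, $S\simeq S'\simeq S_i$ for some
$i$, and each $x\in B(\CM_0, \CZ_0)$ satisfies $\eu{x}{S_i}=0$. By
(\ref{PI}), $x=\lambda [P_j]$ where $j\neq i$ and $\lambda \in \R$.
Then $\eu{x}{x}=\lambda^2d_jc_{jj}\geq 0$, and Theorem \ref{crit}
gives $\det C_A=1$, a contradiction. $\Box$


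\end{document}
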